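\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bmos}{BMO(\delta^2)}
\newcommand{\drec}{\mathscr R}
\newcommand{\uf}{\mathcal U}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\ave}{ave}

\begin{document}

\title{Averaging and factorization on bi--parameter BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of the factorization theorem of Lechner and M\"uller for dyadic BMO in two parameters. Given an operator $T$ on this space, we construct contractions $E$ and $P$ such that $PE$ is the identity and $PTE$ is a scalar multiple of it. Their theorem follows with the optimal constant $2$. An exact average over signs and dyadic translations takes the place of almost--diagonalization.
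\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Let $\drec$ be the collection of all rectangles $I\times J$ whose sides are half--open dyadic subintervals of $[0,1)$. Put $h_{I\times J}=h_I\otimes h_J$, where $h_I$ is the indicator of the left half of $I$ minus the indicator of its right half. For a Haar series $f=\sum_{R\in\drec}\hat f(R)h_R$, with real or complex coefficients, and a set $\Omega\subset[0,1)^2$, write
\[
  \mu_f(\Omega)=\sum_{R\subset\Omega}|\hat f(R)|^2\,|R|.
\]
The space $\bmos$ is formed by the series for which
\begin{equation}\label{eq:norm}
  \|f\|=\sup_{\Omega}\big(\mu_f(\Omega)/|\Omega|\big)^{1/2}
\end{equation}
is finite. Here $\Omega$ runs through the nonempty, relatively open subsets of $[0,1)^2$. Operators are bounded and linear, and a contraction is an operator of norm at most one. We prove the following.

\begin{thm}[\textbf{Main Theorem}]\label{thm:main}
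Let $T$ be an operator on $\bmos$. There are contractions $E,P$ on $\bmos$ and a scalar $c$ such that
\begin{equation}\label{eq:main}
  PE=\Id\qquad\text{and}\qquad PTE=c\Id.
\end{equation}
Consequently, there are $H\in\{T,\Id-T\}$ and a scalar multiple $P'$ of $P$ for which the following diagram commutes:
\begin{equation}\label{eq:diagram}
  \vcenter{\xymatrix{\bmos \ar[r]^{\Id} \ar[d]_E & \bmos\\
    \bmos \ar[r]_H & \bmos \ar[u]_{P'}}}
  \qquad \|E\|\|P'\|\leq 2.
\end{equation}
\end{thm}

\noindent
With an unspecified universal constant in place of $2$, assertion~\eqref{eq:diagram} is the main theorem of Lechner and M\"uller~\cite{LM}. It implies that $\bmos$ is primary (Remark~\ref{rem:primary}). The example $T=\frac12\Id$ shows that $2$ cannot be lowered. The primarity of one--parameter BMO and of the predual $H^1(\delta^2)$ is due to M\"uller~\cite{M88,M94}. Related results are catalogued in~\cite{AK}.

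The proof in~\cite{LM} follows Bourgain's localization method~\cite{B}. It identifies $\bmos$ with an $\ell^\infty$--sum of finite dimensional spaces, and passes to a block diagonal operator by means of projections that almost annihilate given subspaces. Each block is then almost diagonalized by an induction over the dyadic rectangles. A Ramsey theorem, a projection theorem for block bases and a perturbation argument complete the factorization. Lechner extended this scheme to mixed norms, with constant $2+\eta$ on the direct sums~\cite{L18}, and later replaced the induction by random signs and variance estimates~\cite{L19}. Inserting~\cite{L19} into the scheme gives the simplest earlier proof known to us. Acuaviva~\cite{A} has recently avoided localization for certain spaces $\ell^\infty(Y)$, but his transfer theorem assumes the factorization result for $Y$.

The arguments in~\cite{LM,L18,L19} look for a \emph{single} block basis on which the operator is nearly diagonal. Our observation is that one may use \emph{all} its sign changes and translates together. Placing them in disjoint squares costs nothing in the BMO norm, and $P$ can average what it finds in these squares. We therefore need only compute an expectation, and never have to show that some realization is close to it. There are three steps.
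\begin{enumerate}[(i)]
\item Averaging turns any operator into a Haar multiplier that depends only on the side lengths of the rectangles. On suitably chosen levels this multiplier is nearly constant.
\item We select disjoint squares on which $T$ acts nearly as one and the same operator $A$, apart from a term common to all the squares. The signs in~(i) cancel this term, so annihilating projections are not needed.
\item A coefficientwise limit removes the errors, so no perturbation argument is needed.
\end{enumerate}
The proof uses only the definition~\eqref{eq:norm} and a free ultrafilter. It bypasses the quantitative finite dimensional factorization theorems of~\cite{LM,L19}, which we do not reprove.

Several ingredients are borrowed, although we prove everything that is used. Disjoint copies and limits of truncations underlie Wojtaszczyk's isomorphism~\cite{W}. Lemma~\ref{lem:tail} and its use in a gliding hump argument belong to Bourgain's method; compare~\cite[Section~5]{LM}. Our block bases are tensor products of Gamlen--Gaudet systems~\cite{GG}. They appear with random signs in~\cite{L19}, together with a version of Lemma~\ref{lem:block} for Hardy spaces and their dual norms. The level averages of a multiplier and their iterated ultrafilter limits are taken from Lechner, Motakis, M\"uller and Schlumprecht~\cite{LMMS}. For approximate reductions to a scalar in one parameter see~\cite{LS,S}. Averaging an operator over a group of isometries is a classical device, see for instance Rudin~\cite{R}.

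\subsection*{Organization of the paper}
Section~\ref{s:prelims} fixes notation and describes two kinds of embeddings. Step~(i) is carried out in Section~\ref{s:averaging}, and steps~(ii) and~(iii) in Section~\ref{s:localization}.

\section{Preliminaries}\label{s:prelims}

\subsection*{Basic notation}
We abbreviate $X=\bmos$ and write $\ave$ for the arithmetic mean over a finite set. A rectangle $R=I\times J$ has level $\lev R=(a,b)$ if $|I|=2^{-a}$ and $|J|=2^{-b}$. Let $\drec_n$ consist of the rectangles with $a,b\leq n$, and put
\[
  X_n=\spn\{h_R:R\in\drec_n\},\qquad
  \Pi_nf=\sum_{R\in\drec_n}\hat f(R)h_R.
\]
An operator $F$ on $X$ is called \emph{local} if $F=\Pi_NF\Pi_N$ for some $N$.

By outer regularity of Lebesgue measure,
\[
  \mu_f(\Omega)\leq\|f\|^2|\Omega|\qquad\text{for every measurable }\Omega\subset[0,1)^2.
\]
In particular $|\hat f(R)|\leq\|f\|$ and $\|h_R\|=1$. It is immediate from~\eqref{eq:norm} that a Haar multiplier $f\mapsto\sum m_R\hat f(R)h_R$ has norm at most $\sup_R|m_R|$. Thus $\|\Pi_n\|\leq1$.

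Fix a free ultrafilter $\uf$ on $\mathbb N$. For a bounded sequence of operators $F_k$ on $X$, we define $F=\lim_{k\to\uf}F_k$ coefficientwise:
\[
  \widehat{Ff}(R)=\lim_{k\to\uf}\widehat{F_kf}(R),\qquad f\in X,\ R\in\drec.
\]
The map $F$ is linear. Passing to the limit in the finite partial sums of $\mu_{F_kf}(\Omega)$ shows that $Ff\in X$ and $\|F\|\leq\sup_k\|F_k\|$.

\subsection*{Disjoint squares}
The dyadic squares $Q_k=[2^{-k},2^{-k+1})^2$, $k\geq1$, are pairwise disjoint. The map $\theta_k(s,t)=2^{-k}(1+s,1+t)$ from $[0,1)^2$ onto $Q_k$ carries $\drec$ onto the collection of dyadic rectangles contained in $Q_k$. Define
\[
  e_kf=\sum_{R\in\drec}\hat f(R)h_{\theta_kR},\qquad
  p_kf=\sum_{R\in\drec}\hat f(\theta_kR)h_R.
\]
Given a bounded sequence $(f_k)$ in $X$, form $g=\sum_ke_kf_k$ coefficientwise, so that $p_kg=f_k$. We have
\begin{equation}\label{eq:squares}
  \|p_k\|\leq1\qquad\text{and}\qquad
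  \Big\|\sum_ke_kf_k\Big\|\leq\sup_k\|f_k\|.
\end{equation}
Indeed, $\mu_{p_kf}(\Omega)=4^k\mu_f(\theta_k\Omega)\leq\|f\|^2|\Omega|$, and
\[
  \mu_g(\Omega)=\sum_k4^{-k}\mu_{f_k}\big(\theta_k^{-1}(\Omega\cap Q_k)\big)
  \leq\sum_k\|f_k\|^2|\Omega\cap Q_k|
  \leq\sup_k\|f_k\|^2\,|\Omega|.
\]
For $\Gamma\subset\mathbb N$ let $M_\Gamma f=\sum_{k\in\Gamma}e_kp_kf$.

\begin{lem}\label{lem:tail}
Let $F$ be an operator of finite rank on $X$ and let $\eta>0$. Every infinite set $\Lambda\subset\mathbb N$ has an infinite subset $\Gamma$ with $\|FM_\Gamma\|\leq\eta$.
\end{lem}

\begin{proof}
Split $\Lambda$ into disjoint infinite sets $\Gamma_1,\Gamma_2,\ldots$. By~\eqref{eq:squares}, every finite sum $\sum_mM_{\Gamma_m}f_m$ with $\|f_m\|\leq1$ has norm at most one. Hence $\sum_m\|\varphi M_{\Gamma_m}\|\leq\|\varphi\|$ for each $\varphi\in X^*$. Since $F$ is a finite sum of rank one operators, $\|FM_{\Gamma_m}\|\to0$.
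\end{proof}

\subsection*{Block bases on prescribed levels}
We label the dyadic squares of side $2^{-N}$ by the elements of
\[
  G_N=\{0,1\}^N\times\{0,1\}^N,
\]
using the first $N$ binary digits of each variable. The positions of these digits are numbered $0,\ldots,N-1$. Subsets of $G_N$ are identified with the corresponding unions of squares, so that $|\cdot|$ becomes normalized counting measure. A rectangle in $\drec_N$ of level $(a,b)$ is obtained by prescribing the first $a$ digits of the first variable and the first $b$ digits of the second. To compute the norm of $f\in X_N$ it suffices to test sets $\Omega\subset G_N$, because any set may be replaced by the union of the rectangles of $\drec_N$ that it contains.

Fix integers $0\leq\sigma_0<\dots<\sigma_n\leq N$ and $0\leq\tau_0<\dots<\tau_n\leq N$. Regroup the digits so that
\[
  G_N=G_n\times Y.
\]
Here $G_n$ records the digits of the first variable in positions $\sigma_0,\ldots,\sigma_{n-1}$ and those of the second in positions $\tau_0,\ldots,\tau_{n-1}$. The factor $Y$ records the remaining digits, and it also carries normalized counting measure.

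A rectangle $K$ of level $(\sigma_a,\tau_b)$ prescribes exactly the first $a$, respectively the first $b$, of the selected digits. In the above decomposition it therefore has the form
\[
  K=R\times K',\qquad R\in\drec_n,\quad\lev R=(a,b),\quad K'\subset Y.
\]
For $R\in\drec_n$ of level $(a,b)$, let $\mathscr E_R$ consist of the rectangles $K$ of level $(\sigma_a,\tau_b)$ whose first factor is $R$. The collections $\mathscr E_R$ are pairwise disjoint. For each $R$, the sets $K'$ with $K\in\mathscr E_R$ partition $Y$. Define
\begin{equation}\label{eq:UV}
  Uf=\sum_{R\in\drec_n}\hat f(R)\sum_{K\in\mathscr E_R}h_K,\qquad
  Vf=\sum_{R\in\drec_n}\Big(\sum_{K\in\mathscr E_R}|K'|\,\hat f(K)\Big)h_R.
\end{equation}

\begin{lem}\label{lem:block}
The operators $U:X\to X_N$ and $V:X\to X_n$ are contractions, and $VU=\Pi_n$.
\end{lem}

\begin{proof}
The identity follows from $\sum_{K\in\mathscr E_R}|K'|=1$. Let $\Omega\subset G_n\times Y$ have sections $\Omega_y\subset G_n$, $y\in Y$. If $R\times K'\subset\Omega$, then $R\subset\Omega_y$ for all $y\in K'$. Therefore
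\begin{align*}
  \mu_{Uf}(\Omega)
  &\leq\sum_{R\in\drec_n}|\hat f(R)|^2\,|R|\,\big|\{y\in Y:R\subset\Omega_y\}\big|\\
  &\leq\ave_{y\in Y}\mu_f(\Omega_y)
  \leq\|f\|^2\ave_{y\in Y}|\Omega_y|=\|f\|^2|\Omega|.
\end{align*}
For $\Omega\subset G_n$, convexity of the square and $|K|=|R||K'|$ give
\[
  \mu_{Vf}(\Omega)
  \leq\sum_{\substack{R\in\drec_n\\R\subset\Omega}}\ \sum_{K\in\mathscr E_R}|\hat f(K)|^2|K|
  \leq\mu_f(\Omega\times Y)\leq\|f\|^2|\Omega|.\qedhere
\]
\end{proof}

\section{Localized averaging}\label{s:averaging}

\noindent
The next theorem is the finite dimensional part of the argument.

\begin{thm}\label{thm:average}
For each operator $A$ on $X$ there is a scalar $c$ with the following property. For every $n\in\mathbb N$ there is a nonempty finite family of pairs $(U_\omega,V_\omega)$ of local contractions such that
\begin{enumerate}[(i)]
\item $V_\omega U_\omega=\Pi_n$ for every $\omega$,
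\item $\ave_\omega V_\omega=0$,
\item $\|\ave_\omega V_\omega AU_\omega-c\,\Pi_n\|\leq1/n$.
\end{enumerate}
\end{thm}

\noindent
We obtain it by combining Lemma~\ref{lem:block} with an exact diagonalization.

\subsection*{The diagonalization lemma}
The set $G_N$ is a group under digitwise addition modulo $2$. Its translations preserve measure and inclusion, and they permute the rectangles of each level in $\drec_N$ transitively. Hence, for each
\[
  \omega=(\varepsilon,z)\in\{-1,1\}^{\drec_N}\times G_N,
\]
the rule $W_\omega h_K=\varepsilon_Kh_{K+z}$ defines an isometry of $X_N$ onto itself. Given an operator $A$ on $X$, we consider the means of its diagonal entries on each level,
\[
  d(a,b)=\ave_{\lev K=(a,b)}\widehat{Ah_K}(K),\qquad a,b\geq0.
\]
They satisfy $|d(a,b)|\leq\|A\|$.

\begin{lem}\label{lem:diag}
For every $K\in\drec_N$ we have
\[
  \ave_\omega W_\omega^{-1}\Pi_NAW_\omega h_K=d(\lev K)\,h_K.
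\]
\end{lem}

\begin{proof}
For $L\in\drec_N$, the coefficient of $h_L$ in $W_\omega^{-1}\Pi_NAW_\omega h_K$ is
\[
  \varepsilon_K\varepsilon_L\,\widehat{Ah_{K+z}}(L+z).
\]
If $L\neq K$, its mean over $\varepsilon$ is zero. If $L=K$, its mean over $z$ is $d(\lev K)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:average}}
Put
\[
  c=\lim_{a\to\uf}\ \lim_{b\to\uf}d(a,b).
\]
Given $n$, choose $\sigma_0<\dots<\sigma_n$ such that $|\lim_{b\to\uf}d(\sigma_a,b)-c|<1/n$ for $0\leq a\leq n$. The integers $b$ with $|d(\sigma_a,b)-c|<1/n$ for all $0\leq a\leq n$ form a member of $\uf$, and hence an infinite set. Choosing $\tau_0<\dots<\tau_n$ in it, we obtain
\begin{equation}\label{eq:levels}
  |d(\sigma_a,\tau_b)-c|<1/n,\qquad 0\leq a,b\leq n.
\end{equation}
Let $N=\max(\sigma_n,\tau_n)$, take $U$ and $V$ from~\eqref{eq:UV}, and set
\[
  U_\omega=W_\omega U,\qquad V_\omega=VW_\omega^{-1}\Pi_N.
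\]
By Lemma~\ref{lem:block} these are local contractions satisfying~(i). Replacing $\varepsilon$ by $-\varepsilon$ changes the sign of $V_\omega$, which gives~(ii).

If $R\in\drec_n$ has level $(a,b)$, then every $K\in\mathscr E_R$ has level $(\sigma_a,\tau_b)$. Lemma~\ref{lem:diag} thus yields
\[
  \ave_\omega V_\omega AU_\omega h_R=d(\sigma_a,\tau_b)\,VUh_R=d(\sigma_a,\tau_b)\,h_R.
\]
Since $U_\omega=U_\omega\Pi_n$, the operator in~(iii) is a Haar multiplier supported on $\drec_n$. By~\eqref{eq:levels} its entries have modulus less than $1/n$. This proves~(iii).\qed

\section{Localization to disjoint squares}\label{s:localization}

\noindent
We now realize the averages of Theorem~\ref{thm:average} by a single pair $E,P$. The following theorem selects one square for each term of each average.

\begin{thm}\label{thm:select}
For each operator $T$ on $X$ there are operators $A$ and $B$ on $X$ with the following property. Whenever $U_i,V_i$, $i\in\mathbb N$, are local contractions, there are integers $k_1<k_2<\cdots$ such that the contraction
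\begin{equation}\label{eq:E}
  Ef=\sum_{j=1}^\infty e_{k_j}U_jf,\qquad f\in X,
\end{equation}
satisfies
\begin{equation}\label{eq:select}
  \|V_i(p_{k_i}T-B)E-V_iAU_i\|\leq2/i,\qquad i\in\mathbb N.
\end{equation}
\end{thm}

\begin{proof}
Define
\[
  B=\lim_{k\to\uf}p_kT,\qquad S_k=p_kT-B,\qquad A=\lim_{k\to\uf}S_ke_k.
\]
Every entry of the Haar matrices of $S_k$ and of $S_ke_k-A$ tends to zero along $\uf$. There are only countably many entries. Enumerate them, and choose an increasing sequence of indices $k$ such that, at its $m$--th term, the first $m$ entries have modulus less than $1/m$. Let $\Lambda_0$ be the set of these indices. Local operators involve finitely many entries, so for all local $F$ and $F'$,
\begin{equation}\label{eq:limits}
  \|FS_kF'\|\to0\quad\text{and}\quad\|F(S_ke_k-A)F'\|\to0
  \qquad(k\to\infty,\ k\in\Lambda_0).
\end{equation}

We choose the integers $k_i$ and infinite sets $\Lambda_0\supset\Lambda_1\supset\cdots$ inductively. Suppose that $k_1,\ldots,k_{i-1}$ and $\Lambda_{i-1}$ are given. The operator $E_{<i}=\sum_{j<i}e_{k_j}U_j$ is local, because $e_kX_N\subset X_{N+k}$. By~\eqref{eq:limits} there is $k_i\in\Lambda_{i-1}$ with
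\begin{equation}\label{eq:past}
  \|V_iS_{k_i}E_{<i}\|+\|V_i(S_{k_i}e_{k_i}-A)U_i\|\leq1/i.
\end{equation}
The operator $V_iS_{k_i}$ has finite rank. Lemma~\ref{lem:tail} therefore provides an infinite set $\Lambda_i\subset\{k\in\Lambda_{i-1}:k>k_i\}$ with
\begin{equation}\label{eq:future}
  \|V_iS_{k_i}M_{\Lambda_i}\|\leq1/i.
\end{equation}
This completes the induction.

By~\eqref{eq:squares}, formula~\eqref{eq:E} defines a contraction. Since $k_j\in\Lambda_i$ precisely when $j>i$, we have
\[
  E=E_{<i}+e_{k_i}U_i+M_{\Lambda_i}E.
\]
Apply $V_iS_{k_i}$ to these three terms. Then~\eqref{eq:past} and~\eqref{eq:future} give~\eqref{eq:select}.
\end{proof}

\noindent
Note that $T$ was never interchanged with an infinite sum, so no weak$^*$ continuity is required of it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $T$, take $A$ and $B$ from Theorem~\ref{thm:select}. Theorem~\ref{thm:average}, applied to $A$, gives a scalar $c$ and a finite family of pairs for each $n$. List these families one after another as a single sequence $(U_i,V_i)_{i\in\mathbb N}$. Let $\Delta_n$ be the set of indices occupied by the $n$--th family, so that $i\geq n$ for $i\in\Delta_n$. For this sequence, Theorem~\ref{thm:select} gives integers $k_i$ and a contraction $E$. Define the contractions
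\[
  P_n=\ave_{i\in\Delta_n}V_ip_{k_i},\qquad P=\lim_{n\to\uf}P_n.
\]

Since $p_{k_i}E=U_i$, Theorem~\ref{thm:average}(i) gives
\begin{equation}\label{eq:PnE}
  P_nE=\Pi_n.
\end{equation}
By Theorem~\ref{thm:average}(ii) we have $\ave_{i\in\Delta_n}V_iBE=0$, and hence
\[
  P_nTE=\ave_{i\in\Delta_n}V_i(p_{k_i}T-B)E.
\]
Now~\eqref{eq:select} and Theorem~\ref{thm:average}(iii) imply
\begin{equation}\label{eq:PnTE}
  \|P_nTE-c\,\Pi_n\|\leq3/n.
\end{equation}
Fix $f\in X$ and $R\in\drec$. As $R\in\drec_n$ for all large $n$, \eqref{eq:PnE} and~\eqref{eq:PnTE} show that the coefficients of $h_R$ in $P_nEf$ and in $P_nTEf$ converge to $\hat f(R)$ and $c\hat f(R)$, respectively. By the definition of $P$, this is~\eqref{eq:main}.

It follows that $P(\Id-T)E=(1-c)\Id$. If $|c|\geq1/2$, take $H=T$ and $P'=P/c$. Otherwise $|1-c|\geq1/2$, and we take $H=\Id-T$ and $P'=P/(1-c)$. In both cases~\eqref{eq:diagram} holds.
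\end{proof}

\begin{rem}\label{rem:primary}
We recall why $X$ is primary, that is, why one summand in every decomposition of $X$ into two closed subspaces is isomorphic to $X$. Pe{\l}czy\'nski's decomposition method~\cite{P} says that two Banach spaces which embed complementably into each other are isomorphic, provided one of them is isomorphic to its own $\ell^\infty$--sum. By~\eqref{eq:squares} it applies to $X$ and $\ell^\infty(X)$, so these spaces are isomorphic. If $T$ is a projection, then so is $H$, and~\eqref{eq:diagram} shows that $HE$ embeds $X$ complementably into $H(X)$. A second application of the method shows that $H(X)$ is isomorphic to $X$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} holds, with the same proof, for dyadic product BMO in any finite number $m$ of parameters. The squares $Q_k$ become cubes, $G_N$ consists of $m$ strings of digits, and $c$ is an $m$--fold iterated limit. The levels in~\eqref{eq:levels} are chosen one variable at a time, beginning with the outermost limit.
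\end{rem}

\end{document}
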